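\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Wh}{\mathrm{Wh}_\psi}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ol}{\overline}\newcommand{\s}{\mathbf s}
\newcommand{\HH}{\mathcal H}\newcommand{\V}{\mathcal V}\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathscr A}\newcommand{\X}{\mathscr X}
\newcommand{\ang}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Gelfand--Graev representations of tame covers]{Gelfand--Graev representations of tame covers: all orbits, all depth-zero blocks, and some applications}
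\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 20C08}
\keywords{covering groups, Gelfand--Graev representations, Hecke algebras, Whittaker dimensions}

\begin{abstract}
For a tame cover of a split reductive $p$-adic group, Gao, Gurevich and Karasiewicz described those summands of the Iwahori component of the Gelfand--Graev representation that belong to splitting Weyl orbits. We remove the splitting hypothesis, allow any conductor, and treat every depth-zero block. Each summand is induced from a sign character of the finite Hecke algebra attached to a point of a closed alcove. The proof starts from a result valid at all depths: the part of the Gelfand--Graev representation of depth at most $r$ is compactly induced from one explicit character. As applications we prove a conjecture of those authors on Jacquet integrals, Gao's conjecture on regular unramified principal series, and his conjecture on unitary unramified principal series of very saturated covers.
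\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field with integers $O$, maximal ideal $\mathfrak p$ and residue field $\kappa$ of order $q$. Let $G$ be a split connected reductive group over $F$, and let $\ol G$ be an $n$-fold Brylinski--Deligne cover of $G$ with $p\nmid n$. Fix a faithful character $\epsilon$ of $\mu_n$ and a nondegenerate character $\psi$ of a maximal unipotent subgroup $U^-$. The Whittaker space $\Wh(\pi)=\Hom_{U^-}(\pi,\psi)$ of a genuine representation $\pi$ is controlled by the Gelfand--Graev representation
$$\V=\ind_{\mu_nU^-}^{\ol G}(\epsilon\otimes\psi).$$

For $n=1$, Chan and Savin \cite{CS} showed that the Iwahori component $\V^I$ is induced from the sign character of the finite Hecke algebra. Other blocks of linear groups are treated in \cite{MP,OS}. For covers, Gao, Gurevich and Karasiewicz \cite{GGK} obtained a decomposition $\V^I=\bigoplus_\OO\V^I_\OO$ over the Weyl orbits in a finite quotient $Y/Y_{Q,n}$ of the cocharacter lattice. Their main theorem \cite[Theorem 1.2]{GGK} says that $\V_\OO^I$ is again induced from a sign character, provided that $\psi$ has conductor $\mathfrak p$ and $\OO$ is \emph{splitting}, that is, lifts equivariantly to $Y$. Non-splitting orbits occur already for covers of $\mathrm{SL}_2$ and for the double cover of $G_2$. The case of $\mathrm{SL}_2$ is done by hand in \cite[\S6.3]{GGK}, where it is suggested that other finite subgroups of the extended affine Weyl group should enter in general.

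Under further hypotheses on the cover, Buciumas and Patnaik \cite{BP} described $\V^I$ by a different method; see also \cite{Bu}. Related modules indexed by points of an alcove appear in \cite{SSV} and, categorically, in \cite{CDR}. Outside the Iwahori block, Gao and Weissman \cite{GW} computed the Whittaker dimensions of depth-zero supercuspidal representations, and Zou \cite{Zo} treated simple types for certain covers of $\mathrm{GL}_r$. Karasiewicz \cite{Ka} recently gave a lower bound for Whittaker dimensions in all depth-zero principal series blocks.

We consider three problems.
\begin{enumerate}
\item[(Q1)] Describe $\V^I_\OO$ for every orbit and every conductor.
\item[(Q2)] Describe the other blocks of $\V$.
\item[(Q3)] Settle the conjectures on Whittaker spaces of unramified principal series in \cite{Ga1,Ga2,GGK}.
\end{enumerate}

\subsection{Main results}
After the preliminaries of \S\ref{S:pre}, we define in \S\ref{S:depth}, for each real $r\ge0$, an open pro-$p$ subgroup $J_r$ with a character $\psi_r$. Let $\V_{\le r}\subset\V$ be generated by the vectors fixed by some Moy--Prasad subgroup $G_{x,r+}$.

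\begin{thm}[{Theorem \ref{T:depth}, Corollary \ref{C:depth}}]\label{I:1}
The representation $\V_{\le r}$ is a direct summand of $\V$ and is isomorphic to $\ind_{\mu_nJ_r}^{\ol G}(\epsilon\otimes\psi_r)$. If $\pi$ is irreducible of depth at most $r$, then $\Wh(\pi)$ is dual to the $(J_r,\psi_r)$-eigenspace of $\pi$.
\end{thm}

Such subgroups go back to Rodier \cite{Rod}, who let $r\to\infty$; their categorical counterpart is due to Raskin \cite{Ra}. For linear groups see also \cite{DR,DHKM}. For $r=0$, conductor $\mathfrak p$, and $\pi$ with pro-$p$ Iwahori fixed vectors, the last assertion is in \cite[\S3]{Ka}.

In \S\ref{S:hecke} we study the Hecke algebra $\HH$ of a depth-zero cuspidal datum $(M,\sigma)$. It has a basis $\{T_w\}$ indexed by a group $W_\sigma=W_\sigma^\circ\rtimes\Omega$ of affine transformations, where $W^\circ_\sigma$ is a reflection group with alcove $D$. This group preserves a translated lattice $z+Y_M$, where $z$ records the conductor of $\psi$. Write $E(\pi)$ for the $\HH$-module attached to $\pi$. Our main result is proved in \S\ref{S:GG}.

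\begin{thm}[{Theorem \ref{T:main}}]\label{I:2}
If $\sigma$ is generic, then
$$E(\V)\simeq\bigoplus_{y\in\Omega\backslash((z+Y_M)\cap\ol D)}\HH\otimes_{\HH_y}\mu_y .$$
Here $\HH_y$ is spanned by the $T_w$ with $wy=y$, and $\mu_y$ is a character taking the value $-1$ on every simple reflection that fixes $y$. All other depth-zero components of $\V$ vanish.
\end{thm}

For $M=T$, Proposition \ref{P:gauss} gives all values of $\mu_y$ as products of Gauss sums. The Iwahori block is the following special case, which answers (Q1).

\begin{thm}[{Theorem \ref{T:Iw}}]\label{I:3}
For every $\psi$ and every orbit $\OO$, one has $\V_\OO^I\simeq\HH_I\otimes_{\HH_y}\mu_y$. Here $y\in z+Y$ is a representative of $\OO$ with $0\le\ang\alpha y\le n_\alpha$ for all $\alpha>0$, and $\HH_y$ is the Hecke algebra of its stabilizer in $Y_{Q,n}\rtimes W$.
\end{thm}

If $p\nmid|W|$, every principal series block of positive depth reduces to Theorem \ref{I:2} (Proposition \ref{P:pos}). Sections \ref{S:dim} and \ref{S:uni} deal with (Q3). We prove \cite[Conjecture 8.7]{GGK} (Theorem \ref{T:iden}). We compute Whittaker dimensions orbit by orbit, for all conductors, in the regular and unitary cases (Theorems \ref{T:reg} and \ref{T:uni}). This proves \cite[Conjecture 1.1]{Ga1}, and proves \cite[Conjecture 1.1]{Ga2} for very saturated covers, which is the form stated in \cite[\S9.1]{GGK}.

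Our answer to (Q2) is not complete. For the remaining blocks of positive depth we prove only Theorem \ref{I:1}, and not a Hecke module presentation. Covers with $p\mid n$ are not considered. Numbered references to \cite{GGK} are to its arXiv version of April 2022.

\section{Preliminaries}\label{S:pre}

\subsection{Algebraic groups and the building}
Fix opposite Borel subgroups $B=TU$ and $TU^-$. Let $X,Y$ be the character and cocharacter lattices of $T$, let $\Delta$ be the set of simple roots, $W$ the Weyl group, and $\rho$ the half sum of the positive coroots. Let $\varpi$ be a uniformizer. Put $T_0=Y\otimes O^\times$, $T_1=Y\otimes(1+\mathfrak p)$ and $U_\alpha^k=e_\alpha(\mathfrak p^k)$.

Let $\A=Y\otimes\R$ be the apartment of $T$ in the enlarged building $\mathscr B$. Our conventions are that $\lambda(\varpi)$ acts on $\A$ by $x\mapsto x-\lambda$, and that $U_\alpha^k\subset G_{x,r}$ if and only if $\ang\alpha x+k\ge r$. We write $G_x=G_{x,0}$ and $G_x^+=G_{x,0+}$. Recall that each $U^-$-orbit in $\mathscr B$ meets $\A$ exactly once.

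For $\alpha\in\Delta$, let $m_\alpha$ be the largest integer such that $\psi$ is nontrivial on $U_{-\alpha}^{m_\alpha}$. Fix $z\in\A$ with
$$\ang\alpha z=m_\alpha\qquad(\alpha\in\Delta).$$
Conductor $\mathfrak p$ corresponds to $z=0$ and conductor $O$ to $z=-\rho$. The group $K=G_z$ is hyperspecial and is the full stabilizer of $z$. Moreover $Gz\cap\A=z+Y$.

\subsection{Covering groups}
Assume $\mu_n\subset F^\times$ has order $n$. Let $Q$ be the quadratic form of $\ol G$ and $B_Q$ the associated bilinear form. Put
$$Y_{Q,n}=\{\lambda\in Y:B_Q(\lambda,Y)\subset n\Z\},\qquad n_\alpha=n/\gcd(n,Q(\alpha^\vee)),$$
and let $Y_{Q,n}^{sc}$ be spanned by the modified coroots $n_\alpha\alpha^\vee$. A bar denotes preimage in $\ol G$, and $\s_\lambda$ is a lift of $\lambda(\varpi)$. Representations are smooth and $\epsilon$-genuine. We write $\pi^{(J,\chi)}$ for the $\chi$-eigenspace of a subgroup $J$.

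Since $p\nmid n$, every closed pro-$p$ subgroup of $G$ lifts uniquely to $\ol G$, and so does $U^-$. We identify these groups with their lifts. By uniqueness, the lifts are compatible with inclusions and conjugation. Let $e_x$ be the idempotent that averages over $G_x^+$.

\subsection{Finite reductive groups}
Put $\mathsf G_x=\ol G_x/G_x^+$. By \cite[\S12.11]{BD} (see also \cite{GW}), this is the push-out along $\kappa^\times\to\mu_n$ of the group of $\kappa$-points of a connected reductive group, a central extension of the reductive quotient by $\mathbf G_m$. So the following facts apply to it.
\begin{enumerate}
\item[(F1)] Let two parabolic subgroups with radicals $\mathsf N,\mathsf N'$ share a Levi factor. In any representation, averaging over $\mathsf N'$ maps the $\mathsf N$-fixed vectors bijectively onto the $\mathsf N'$-fixed vectors \cite{HL2}.
\item[(F2)] A Gelfand--Graev representation is multiplicity free. Its Harish-Chandra restriction to a Levi subgroup is a Gelfand--Graev representation, which for a standard Levi subgroup is the one defined by the restricted character \cite[Ch.~14]{DM}.
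\end{enumerate}

\begin{lm}\label{L:big}
Let $\sigma$ be an irreducible cuspidal representation of a maximal Levi subgroup of a finite reductive group. Suppose that its Harish-Chandra induction is a sum $\tau_1\oplus\tau_2$ of irreducibles, and that $\tau_1$ occurs in a Gelfand--Graev representation. Then $\dim\tau_1\ge\dim\tau_2$.
\end{lm}
\begin{proof}
By reducibility, the Levi subgroup is conjugate to only one standard Levi subgroup. The restriction of $\tau_1$ to it is $\sigma$, and the restriction to any other proper standard Levi subgroup is zero. So the Alvis--Curtis dual of $\tau_1$ is $\pm(\tau_1-\tau_1-\tau_2)=\mp\tau_2$. The dual of a constituent of a Gelfand--Graev representation is, up to sign, a semisimple character, and these have degree prime to $p$ (\cite[Theorem 10.7]{DL}, \cite[Ch.~14]{DM}). Finally, $\dim\tau_1/\dim\tau_2$ is an integral power of $p$ \cite{HL1}.
\end{proof}

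\section{The Gelfand--Graev representation in bounded depth}\label{S:depth}

For $r\ge0$ put $z_r=z-r\rho$, $V_r=U^-\cap G_{z_r}$ and $V_r'=U\cap G_{z_r}^+$. Define
$$J_r=V_r\,G_{z_r,r+}=V_r\,(B\cap G_{z_r,r+}).$$
By the choice of $z_r$, the character $\psi$ is trivial on $U^-\cap G_{z_r,r+}$. So $\psi_r(vg)=\psi(v)$, for $v\in V_r$ and $g\in G_{z_r,r+}$, is a character of $J_r$. The group $I_r=V_rV_r'T_0=T_0V_r'V_r$ is an Iwahori subgroup.

For $\alpha\in\Delta$ fix $u_\alpha\in U_{-\alpha}^{m_\alpha}$ with $\psi(u_\alpha)\ne1$. Then $u_\alpha\in G_{z_r,r}$. As $[G_{z_r}^+,G_{z_r,r}]\subset G_{z_r,r+}$, we have
\begin{equation}\label{E:u}
bu_\alpha b^{-1}\in J_r\quad\text{and}\quad\psi_r(bu_\alpha b^{-1})\neq1\qquad(b\in V_r').
\end{equation}
Consider the cone $\mathscr C_r=\{x\in\A:\ang\alpha{x-z_r}\ge0\text{ for all }\alpha\in\Delta\}$. If $x\in\mathscr C_r$, then
\begin{equation}\label{E:cone}
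V_r'\subset G_x,\qquad B\cap G_{z_r,r+}\subset G_{x,r+},\qquad U^-\cap G_{x,r+}\subset\ker\psi.
\end{equation}
If $x\in\A\smallsetminus\mathscr C_r$, then $u_\alpha\in G_{x,r+}$ for some $\alpha\in\Delta$.

\begin{lm}\label{L:cone}
Let $x\in\mathscr B$.
\begin{enumerate}
\item[(i)] If $\psi$ is trivial on $U^-\cap G_{x,r+}$, then $x\in U^-\mathscr C_r$.
\item[(ii)] If $\psi_r$ is trivial on $J_r\cap G_{x,r+}$, then $x\in V_r\mathscr C_r$.
\end{enumerate}
\end{lm}
\begin{proof}
For (i), conjugate by $U^-$ so that $x\in\A$, and use the remark preceding the lemma. For (ii), we have $\mathscr B=I_r\A=V_rV_r'\A$. After conjugating by $V_r$ we may assume $x=bx'$ with $b\in V_r'$ and $x'\in\A$. If $x'\notin\mathscr C_r$, then $bu_\alpha b^{-1}\in G_{x,r+}$ for some $\alpha$, contradicting \eqref{E:u}. So $x'\in\mathscr C_r$, and $x=x'$ by \eqref{E:cone}.
\end{proof}

Let $f_r\in\V$ be supported on $\mu_nU^-J_r$, with $f_r(uj)=\psi(u)\psi_r(j)$. It is a $(J_r,\psi_r)$-eigenvector, so it defines a map
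$$\gamma_r:\ind_{\mu_nJ_r}^{\ol G}(\epsilon\otimes\psi_r)\longrightarrow\V.$$

\begin{thm}\label{T:depth}
The map $\gamma_r$ is injective with image $\V_{\le r}$. One has $\V=\V_{\le r}\oplus\V_{>r}$, where $\V_{>r}$ is a subrepresentation with no nonzero $G_{x,r+}$-fixed vector for any $x\in\mathscr B$.
\end{thm}
\begin{proof}
\emph{The image.} It is generated by $f_r\in\V_{\le r}$. Conversely, the $G_{x,r+}$-fixed vectors of $\V$ are spanned by functions supported on single double cosets $\mu_nU^-gG_{x,r+}$. Each double coset carries at most one such function up to scalars. If $f\ne0$ is one of them, then $\psi$ is trivial on $U^-\cap G_{gx,r+}$. By Lemma \ref{L:cone}(i), after translating $f$ we may assume $g=1$ and $x\in\mathscr C_r$.

Average $f_r$ on the right over $G_{x,r+}$. By \eqref{E:cone}, the result is supported on $\mu_nU^-G_{x,r+}$. Write $k\in G_{x,r+}$ as $ub$ with $u\in U^-$ and $b\in B$. Then $f_r(k)=f_r(b)$, which is $1$ if $b\in G_{z_r,r+}$ and $0$ otherwise. So the average is nonzero at $1$, and $f$ is a multiple of it. Thus the image is $\V_{\le r}$.

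\emph{The splitting.} For $f\in\V$ put $\Psi f(g)=\int_{J_r}\psi_r(j)^{-1}f(jg)\,dj$. The map $\Psi$ commutes with right translation. Let $s\ge r$ and $h=\Psi f_s$. Then $h$ is supported in $\mu_nJ_rU^-J_s$. It is $(J_r,\psi_r)$-equivariant on the left and $(J_s,\psi_s)$-equivariant on the right.

Suppose $h(u)\ne0$ with $u\in U^-$. Then $\psi_s$ is trivial on $J_s\cap u^{-1}G_{z_r,r+}u$, which contains $J_s\cap G_{u^{-1}z_r,s+}$. Lemma \ref{L:cone}(ii) gives $u^{-1}z_r=vx$ with $v\in V_s$ and $x\in\A$. As a $U^-$-orbit meets $\A$ only once, $x=z_r$, and so $uv\in V_r$. Hence $h$ is supported in the compact set $\mu_nJ_rJ_s$.

The $f_s$ with $s\ge r$ generate $\V$, by the first part. So $\Psi$ maps $\V$ into the domain of $\gamma_r$. For $s=r$, the function $h$ is supported on $\mu_nJ_r$ and $h(1)\neq0$. Therefore $\Psi\gamma_r$ is a nonzero scalar. Take $\V_{>r}=\ker\Psi$.
\end{proof}

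\begin{cor}\label{C:depth}
Let $\pi$ have finite length, and suppose that each irreducible subquotient has a nonzero $G_{x,r+}$-fixed vector for some $x$. Then $\Hom(\V,\pi)=\pi^{(J_r,\psi_r)}$, and restriction of functionals identifies $\Wh(\pi)$ with the dual of this space.
\end{cor}
\begin{proof}
Taking fixed vectors is exact, so $\Hom(\V_{>r},\pi)=0$. This gives the first claim. Now $\Wh(\pi)=\Hom(\V',\check\pi)$, where $\V'$ is defined by $(\epsilon^{-1},\psi^{-1})$. By the first claim for $\check\pi$, this equals $\check\pi^{(J_r,\psi_r^{-1})}$. Up to a constant, the identification sends a functional to its composite with the projector onto $\pi^{(J_r,\psi_r)}$.
\end{proof}

We also need Rodier's heredity in the following form. The pair $(L\cap J_r,\psi_r)$ is the analogue of $(J_r,\psi_r)$ for a standard Levi subgroup $L$.

\begin{lm}\label{L:her}
Let $P=LN\supset B$ be a parabolic subgroup and $\pi$ a representation of $\ol L$. Every $(J_r,\psi_r)$-eigenvector of $\Ind_{\ol P}^{\ol G}\pi$ is supported on $\ol PJ_r$. Evaluation at $1$ is an isomorphism from this eigenspace onto $\pi^{(L\cap J_r,\psi_r)}$.
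\end{lm}
\begin{proof}
The sets $P\dot wV_r'V_r$ with $w\in W$ cover $G$. If $w\notin W_L$, then $\dot wu_\alpha\dot w^{-1}\in N$ for some $\alpha\in\Delta$. For an eigenvector $f$ and $b\in V_r'$ this gives
$$f(\dot wb)=f(\dot wu_\alpha b)=\psi_r(b^{-1}u_\alpha b)f(\dot wb),$$
so $f(\dot wb)=0$ by \eqref{E:u}. Thus $f$ is supported on $\ol PJ_r$. The rest follows because $P\cap J_r=(L\cap J_r)(N\cap J_r)$ and $\psi_r$ is trivial on $N\cap J_r$.
\end{proof}

\section{Depth-zero Hecke algebras}\label{S:hecke}

The structure obtained here is Morris's \cite{Mo} for linear groups, and we follow the wall-crossing method of \cite{AFMO}. For principal series of covers, see \cite{Wa}. We give the proof because we need covers in general, and because we need to move the base point.

\subsection{Cuspidal pairs}
A \emph{cuspidal pair} $(x,\sigma)$ consists of $x\in\A$ and an irreducible cuspidal representation $\sigma$ of $\mathsf G_x$. Every irreducible representation of depth zero contains one \cite{HW}. Two pairs are \emph{associate} via $g\in\ol{N(T)}$ if $g$ carries the affine span of the facet of $x'$ to that of $x$, and carries $\sigma'$ to $\sigma$.

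\begin{lm}\label{L:Mac}
For $g\in\ol{N(T)}$, the space $\Hom_{\ol G_x\cap\ol G_{gx'}}(\sigma,{}^g\sigma')$ has dimension one if the pairs are associate via $g$, and is zero otherwise.
\end{lm}
\begin{proof}
The image of $G_x\cap G_{gx'}^+$ in $\mathsf G_x$ is the radical of a parabolic subgroup. If the space is nonzero, cuspidality forces this radical to be trivial. So every affine root vanishing at $x$ vanishes at $gx'$, and conversely by symmetry. The two spans then agree, and Schur's lemma applies.
\end{proof}

Let $M$ be a standard Levi subgroup, $Y_M\subset Y$ the lattice orthogonal to its roots, and $\A_M=z+Y_M\otimes\R$. A \emph{wall} is a hyperplane of $\A_M$ cut out by an affine root. For a point $x\in\A_M$ on no wall, called \emph{regular}, one has
$$\mathsf G_x=\mathsf M:=(\ol M\cap\ol K)/(M\cap G_z^+).$$
Fix an irreducible cuspidal representation $\sigma$ of $\mathsf M$. For regular $x$ put
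$$P_x=\ind_{\ol G_x}^{\ol G}\sigma,\qquad E_x(\pi)=\Hom_{\ol G_x}(\sigma,\pi),\qquad\HH_x=\End(P_x)^{\rm op}.$$
Thus $\HH_x$ is the algebra of endomorphisms of the exact functor $E_x$, and it acts on the left.

Let $N_\sigma\subset\ol{N(T)}$ be the stabilizer of $\A_M$ and of the class of $\sigma$. Let $W_\sigma$ be its image in the group of affine transformations of $\A_M$. An element fixing $\A_M$ pointwise fixes $z$, so the kernel is $\ol{N(T)}\cap\ol M\cap\ol K$.

\subsection{Crossing walls}
For regular $x,x'$ define $\theta_{x'x}:E_x\to E_{x'}$ by $v\mapsto e_{x'}\circ v$. Suppose that $x,x'$ lie in chambers adjacent along a wall $H$, and let $h$ be a generic point of the common face. Then $G_x$ and $G_{x'}$ define two parabolic subgroups of $\mathsf G_h$ with Levi factor $\mathsf M$, so $\theta_{x'x}$ is an isomorphism by (F1). Call $H$ \emph{relevant} if $\theta_{xx'}\theta_{x'x}$ is not a scalar.

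\begin{lm}\label{L:theta}
\begin{enumerate}
\item[(i)] If no wall separates both $x$ from $x'$ and $x'$ from $x''$, then $\theta_{x''x'}\theta_{x'x}=\theta_{x''x}$. In particular every $\theta_{x'x}$ is an isomorphism.
\item[(ii)] Relevance depends only on $H$.
\item[(iii)] If each relevant wall separates at most one consecutive pair in $x_0,\dots,x_k$, then $\theta_{x_kx_{k-1}}\cdots\theta_{x_1x_0}\in\C^\times\theta_{x_kx_0}$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Every affine root positive at $x'$ is positive at $x$ or at $x''$. Choose a positive system that is nonnegative on $x''-x$. In the corresponding Iwahori decomposition of $G_{x'}^+$, the positive part lies in $G_{x''}^+$ and the rest lies in $G_x^+$. Hence $e_{x''}e_{x'}e_x=e_{x''}e_x$. Factoring along a minimal gallery gives the second claim.

(ii) Let $u,u'$ be another adjacent pair across $H$, with $u$ on the side of $x$. By (i), $\theta_{u'u}\theta_{ux}=\theta_{u'x'}\theta_{x'x}$ and $\theta_{uu'}\theta_{u'x'}=\theta_{ux}\theta_{xx'}$. So $\theta_{ux}$ conjugates $\theta_{xx'}\theta_{x'x}$ to $\theta_{uu'}\theta_{u'u}$.

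(iii) By (i) we may assume that consecutive points lie in adjacent chambers, and we induct on $k$. Let $H$ be the last wall crossed. If $H$ does not separate $x_0$ from $x_{k-1}$, apply (i). Otherwise $H$ is crossed twice, so it is not relevant. Then $\theta_{x_{k-1}x_0}=\theta_{x_{k-1}x_k}\theta_{x_kx_0}$ by (i), and $\theta_{x_kx_{k-1}}\theta_{x_{k-1}x_k}$ is a scalar.
\end{proof}

\subsection{The Iwahori--Matsumoto presentation}
Let $w\in W_\sigma$. Choose a representative $\dot w$ and an isomorphism between $\sigma$ and its $\dot w$-conjugate. Applying $\dot w$ then gives isomorphisms $\tilde w:E_x\to E_{wx}$ that commute with the $\theta$'s and are unique up to one scalar. Put
$$T_w=\theta_{x,wx}\,\tilde w\in\HH_x.$$
This element is invertible and is supported on $\ol G_x\dot w\ol G_x$. By Mackey's formula and Lemma \ref{L:Mac}, the $T_w$ form a basis of $\HH_x$. If $y$ is in the closure of the chamber of $x$, the $T_w$ with $\dot w\in\ol G_y$ form a basis of $\End(\Ind_{\ol G_x}^{\ol G_y}\sigma)^{\rm op}$.

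Take $y=h$ on a wall $H$ as above. An element of $N_\sigma\cap\ol G_h$ fixes $H$ pointwise, so it acts on $\A_M$ as $1$ or as the reflection $s$ in $H$. If $\Ind_{\ol G_x}^{\ol G_h}\sigma$ is irreducible, then $H$ is not relevant. Otherwise it is a sum $\tau_1\oplus\tau_2$ of irreducibles, $s\in W_\sigma$, and $T_s^2$ is a multiple of $\theta_{xx'}\theta_{x'x}$. The operator $T_s$ has trace zero on $\tau_1\oplus\tau_2$. Therefore
\begin{equation}\label{E:rel}
H\text{ is relevant}\iff\Ind_{\ol G_x}^{\ol G_h}\sigma=\tau_1\oplus\tau_2\text{ with }\dim\tau_1>\dim\tau_2 .
\end{equation}
In that case we scale $T_s$ to be $-1$ on $\tau_1$ and $q_s=\dim\tau_1/\dim\tau_2$ on $\tau_2$. This is the only element of the line $\C T_s$ whose eigenvalues are $-1$ and a real number greater than $1$.

The relevant walls form a locally finite $W_\sigma$-stable family. The reflections in them therefore generate a Coxeter group $W_\sigma^\circ$, acting simply transitively on the components of their complement. Fix such a component $D$. Then $W_\sigma=W_\sigma^\circ\rtimes\Omega$, where $\Omega$ is the stabilizer of $D$. Let $\ell(w)$ be the number of relevant walls between $D$ and $wD$.

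\begin{prop}\label{P:IM}
For regular $x,x'\in D$, conjugation by $\theta_{xx'}$ is an isomorphism $\HH_{x'}\to\HH_x$ preserving each line $\C T_w$, and these isomorphisms are transitive. The resulting algebra $\HH$ is $\HH(W_\sigma^\circ,q_s)\rtimes\C[\Omega,\natural]$ for a $2$-cocycle $\natural$.
\end{prop}
\begin{proof}
Apply Lemma \ref{L:theta}(iii) to three points of $D$, and to the sequence $wx,wx',x',x$. This gives the first assertion. Applied to $vwx,vx,x$, it gives $T_vT_w\in\C^\times T_{vw}$ whenever $\ell(vw)=\ell(v)+\ell(w)$.

For a simple reflection $s$, choose $x\in D$ adjacent to its wall and normalize $T_s$ as above. Suppose that $sw=ws'$ with $s,s'$ simple and $\ell(sw)=\ell(w)+1$. Then $T_w^{-1}T_sT_w$ is a multiple of $T_{s'}$ with eigenvalues $-1$ and $q_s$, so it equals $T_{s'}$. This yields both the braid relations and the action of $\Omega$.
\end{proof}

From now on we write $E=E_x$ for regular $x\in D$. For $y\in\ol D$ the stabilizer of $y$ is $W_{\sigma,y}=W_{\sigma,y}^\circ\rtimes\Omega_y$, and the first factor is generated by simple reflections. Put $\HH_y=\sum_{w\in W_{\sigma,y}}\C T_w$.

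\section{Gelfand--Graev modules}\label{S:GG}

\subsection{All blocks of depth zero}
Let $\Gamma=\Ind_{\mu_nJ_0}^{\ol K}(\epsilon\otimes\psi_0)$. This is the genuine part of a Gelfand--Graev representation of $\mathsf G_z$. By Theorem \ref{T:depth} and (F2),
\begin{equation}\label{E:dec}
\V_{\le0}\simeq\bigoplus_{\tau}\ind_{\ol K}^{\ol G}\tau,
\end{equation}
where $\tau$ runs over the pairwise distinct irreducible constituents of $\Gamma$. Call $(M,\sigma)$ \emph{generic} if $\sigma$ has a nonzero $(M\cap J_0,\psi_0)$-eigenvector, and assume this.

Let $y=z+\lambda$ with $\lambda\in Y_M$. For regular $x$ near $y$ put $R_y=\Ind_{\ol G_x}^{\ol G_y}\sigma$; its class is independent of $x$ by (F1). Put $\Gamma_y={}^g\Gamma$ for any $g$ with $gz=y$. Its class is independent of $g$, because $K$ is the full stabilizer of $z$.

The element $\s_\lambda$ sends $y$ to $z$ and centralizes $M\cap U^-$. So ${}^{\s_\lambda}\sigma$ is again generic. By (F2), $R_y$ and $\Gamma_y$ have exactly one common constituent $\tau_y$, and it has multiplicity one in both. Put
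$$\tau(y)={}^{\s_\lambda}\tau_y\subset\Gamma,\qquad\V_y=\ind_{\ol K}^{\ol G}\tau(y)\simeq\ind_{\ol G_y}^{\ol G}\tau_y .$$
If $y\in\ol D$, we may take $x\in D$. Then $\HH_y=\End(R_y)^{\rm op}$ acts on the line $\Hom(R_y,\tau_y)$ by a character $\mu_y$. This character does not depend on $x$, since for $x,x'$ near $y$ the map $\theta_{xx'}$ comes from an isomorphism of representations of $\ol G_y$.

\begin{thm}\label{T:main}
Let $(M,\sigma)$ be generic, and let $y$ run over representatives of $\Omega\backslash((z+Y_M)\cap\ol D)$.
\begin{enumerate}
\item[(i)] One has $E(\V)=\bigoplus_yE(\V_y)$ and $E(\V_y)\simeq\HH\otimes_{\HH_y}\mu_y$.
\item[(ii)] One has $\mu_y(T_s)=-1$ for every simple reflection $s$ fixing $y$.
\item[(iii)] Let $\pi$ have finite length, and suppose that $E$ kills no irreducible subquotient. Then $\Wh(\pi)$ is dual to
$$\bigoplus_y\Hom(\V_y,\pi)=\bigoplus_y\Hom_{\HH_y}(\mu_y,E(\pi)).$$
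\end{enumerate}
A cuspidal pair that is not associate to a generic $(M,\sigma)$ occurs neither in $\V$ nor in any irreducible $\pi$ with $\Wh(\pi)\ne0$.
\end{thm}
\begin{proof}
By (F2), each $\tau$ in \eqref{E:dec} is a constituent of $\Ind_{\ol G_{x'}}^{\ol K}\sigma'$ for some generic $(M',\sigma')$ and some regular $x'\in\A_{M'}$ near $z$. So $\ind\,\tau$ is a direct summand of $\ind_{\ol G_{x'}}^{\ol G}\sigma'$. By Lemma \ref{L:Mac}, it contains only cuspidal pairs associate to $(x',\sigma')$. Together with Corollary \ref{C:depth}, this proves the last assertion.

We claim that $y\mapsto\tau(y)$ is a bijection from $W_\sigma\backslash(z+Y_M)$ onto the set of $\tau$ with $E(\ind\,\tau)\neq0$. An element $g\in N_\sigma$ carries $R_y,\Gamma_y$ to $R_{gy},\Gamma_{gy}$, so the map is well defined.

Suppose $E(\ind\,\tau)\ne0$. Then some $g\in\ol{N(T)}$ carries $(\A_{M'},\sigma')$ to $(\A_M,\sigma)$. The point $y=gz$ lies in $\A_M\cap(z+Y)=z+Y_M$, and ${}^g\tau$ occurs in both $R_y$ and $\Gamma_y$. So $\tau=\tau(y)$, and the map is onto.

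Suppose $\tau(y)=\tau(y')$, and choose $g\in\ol{N(T)}$ with $gy=y'$. Then ${}^gR_y$ and $R_{y'}$ share a constituent. Lemma \ref{L:Mac} gives $g'\in\ol{N(T)}\cap\ol G_{y'}$ with $g'g\in N_\sigma$. Hence $y'\in W_\sigma y$, which proves the claim.

Each $W_\sigma$-orbit meets $\ol D$ in a single $\Omega$-orbit. For $y\in\ol D$ take $x\in D$ near $y$, and let $p_y\in\HH_y$ be the projector of $R_y$ onto $\tau_y$. It is the central idempotent of $\mu_y$. Since $P_x=\ind_{\ol G_y}^{\ol G}R_y$, the representation $\V_y$ is the image of $p_y$ on $P_x$. Therefore
$$E(\V_y)=\HH p_y=\HH\otimes_{\HH_y}\mu_y,\qquad\Hom(\V_y,\pi)=p_yE(\pi).$$
As $E(\V_{>0})=0$, we get (i). For $\pi$ as in (iii), exactness of $E$ shows that $\Hom(\ind\,\tau,\pi)=0$ whenever $E(\ind\,\tau)=0$. So (iii) follows from Corollary \ref{C:depth}.

For (ii), choose $x\in D$ near $y$ and adjacent to the wall of $s$, with $h$ on that wall and near $y$. Write $\Ind_{\ol G_x}^{\ol G_h}\sigma=\tau_1\oplus\tau_2$ as in \eqref{E:rel}. Then $\tau_y$ occurs in $\Ind_{\ol G_h}^{\ol G_y}\tau_i$ for one $i$, and $\mu_y(T_s)$ is the eigenvalue of $T_s$ on $\tau_i$. By (F2), $\tau_i$ occurs in a Gelfand--Graev representation of $\mathsf G_h$. So $i=1$ by Lemma \ref{L:big}.
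\end{proof}

\subsection{Principal series}
Let $M=T$. Then $\sigma$ is a character of $\ol T_0/T_1$, and it is automatically generic. For $y=z+\lambda$, taking linear parts identifies $W_{\sigma,y}$ with the stabilizer in $W$ of $\chi={}^{\s_\lambda}\sigma$. Here $W$ acts through representatives in $\ol K$.

For $\alpha\in\Delta$ let $\phi_\alpha:\mathrm{SL}_2(\kappa)\to\mathsf G_z$ be the root homomorphism, and put
$$\dot w_\alpha=\phi_\alpha\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf g_\alpha(\chi)=\sum_{a\in\kappa^\times}\psi_0\Big(\phi_\alpha\begin{pmatrix}1&0\\a&1\end{pmatrix}\Big)\,\chi\Big(\phi_\alpha\begin{pmatrix}-a^{-1}&0\\0&-a\end{pmatrix}\Big).$$
Conjugating by $N_\sigma$ moves any choice of $D$ to any other. So to compute $\mu_y$ we may assume that $D$ contains $x=y+\delta\rho$ for small $\delta>0$.

\begin{prop}\label{P:gauss}
Let $w=w_{\alpha_k}\cdots w_{\alpha_1}$ be a reduced expression with ${}^w\chi=\chi$, and put $\dot w=\dot w_{\alpha_k}\cdots\dot w_{\alpha_1}$. The value of $\mu_y$ on the basis element $e_x\,\s_\lambda^{-1}\dot w\,\s_\lambda$ of $\HH_y$ is
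$$q^{-k}\prod_{i=1}^k\mathbf g_{\alpha_i}\big({}^{w_{\alpha_{i-1}}\cdots w_{\alpha_1}}\chi\big).$$
\end{prop}
\begin{proof}
This is the finite calculation of \cite[\S5.1]{GGK}. Conjugation by $\s_\lambda$ turns $e_x$ into the average $e$ over the positive unipotent subgroup $\mathsf U\subset\mathsf G_z$. The $\chi$-eigenspace of $\Gamma^{\mathsf U}$ is spanned by the function $f_\chi$ supported on the big cell with $f_\chi(1)=1$. The identity
$$\begin{pmatrix}1&a^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}=\begin{pmatrix}1&0\\a&1\end{pmatrix}\begin{pmatrix}-a^{-1}&0\\0&-a\end{pmatrix}\begin{pmatrix}1&-a\\0&1\end{pmatrix}$$
gives $e\dot w_\alpha f_\chi=q^{-1}\mathbf g_\alpha(\chi)f_{{}^{w_\alpha}\chi}$. Now use $e\dot we=e\dot w_{\alpha_k}e\cdots e\dot w_{\alpha_1}e$.
\end{proof}

\subsection{The Iwahori-fixed vectors}\label{SS:Iw}
In this subsection and in \S\S\ref{S:dim}--\ref{S:uni} we adopt the setting of \cite{GGK}. The Brylinski--Deligne invariant $\eta$ is trivial, and a splitting $s_K$ is fixed over the parahoric subgroup at the origin. Let $\sigma$ be the genuine character of $\ol T_0$ that is trivial on $s_K(T_0)$. Then $E(\pi)=\pi^I$ and $\HH=\HH_I$. The right modules of \cite{GGK} become left modules through $g\mapsto g^{-1}$.

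The Weyl group acts on $\X=(z+Y)/Y_{Q,n}$. This is the twisted action $w[\lambda]_z=w(\lambda+z)-z$ on $Y/Y_{Q,n}$. For an orbit $\OO\subset\X$ represented by $y$, put $\V_\OO^I=(\V_y)^I$. For $z=0$ this is the summand defined in \cite{GGK}. The orbit is \emph{persistent} if $y$ has the same stabilizer in $W$ modulo $Y_{Q,n}$ as modulo $Y_{Q,n}^{sc}$.

\begin{thm}\label{T:Iw}
One has $W_\sigma=\tilde W:=Y_{Q,n}\rtimes W$, $W^\circ_\sigma=Y_{Q,n}^{sc}\rtimes W$ and $q_s=q$. One may take
$$D=\{x:0<\ang\alpha x<n_\alpha\text{ for all }\alpha>0\}.$$
Every orbit $\OO$ has a representative $y\in\ol D$, and $\V^I_\OO\simeq\HH_I\otimes_{\HH_y}\mu_y$. The orbit is persistent if and only if $\Omega_y=1$, and then $\mu_y$ is the sign character.
\end{thm}
\begin{proof}
Representatives of $W$ in the image of $s_K$ fix $\sigma$. The commutator of $\lambda(\varpi)$ and $\nu(a)$ is $(\varpi,a)_n^{B_Q(\lambda,\nu)}$, so $\s_\lambda$ fixes $\sigma$ exactly when $\lambda\in Y_{Q,n}$. This gives $W_\sigma$.

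Consider the wall $\ang\alpha x=k$. In the notation and by the relations of \cite[\S2.3]{GGK}, the diagonal torus of the corresponding $\mathrm{SL}_2(\kappa)$ consists of the elements
$$\ol w_\alpha(a\varpi^{-k})\,\ol w_\alpha(-\varpi^{-k})=(a,\varpi)_n^{-kQ(\alpha^\vee)}\,\ol h_\alpha(a),\qquad a\in O^\times .$$
As $\ol h_\alpha(a)\in s_K(T_0)$, the character $\sigma$ is trivial on this torus exactly when $n_\alpha\mid k$. In that case the constituents in \eqref{E:rel} have dimensions $q$ and $1$. Otherwise the induced representation is irreducible or has two constituents of equal dimension. This determines the relevant walls and $q_s$.

Persistence says that the stabilizers of $y$ in $W_\sigma$ and $W_\sigma^\circ$ agree, which means $\Omega_y=1$. The rest is Theorem \ref{T:main}.
\end{proof}

In particular, every persistent orbit has the S-property of \cite[Definition 5.21]{GGK}, as anticipated in \cite[Remark 8.10]{GGK}. For the double cover of $G_2$, the non-splitting orbit gives the module induced from the sign character of a parahoric subalgebra of type $A_1\times A_1$.

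\subsection{Principal series of positive depth}
The following reduction is due to Roche \cite{Ro} for linear groups; compare \cite{MP}. We use the Bernstein decomposition, the geometric lemma, duality of Jacquet modules and Casselman's criterion for covers \cite{BJ,KS}. Induction and Jacquet modules are normalized.

\begin{prop}\label{P:pos}
Assume $p\nmid|W|$, and let $\mathfrak s$ be any principal series block of $\ol G$. There are a parabolic subgroup $P=LN\supset B$, a character $\phi$ of $L$, and a depth-zero principal series block $\mathfrak s_0$ of $\ol L$ with the following property. The functor $\pi\mapsto\Ind_{\ol P}^{\ol G}(\phi\otimes\pi)$ is an equivalence $\mathfrak s_0\to\mathfrak s$ that matches the components of the two Gelfand--Graev representations.
\end{prop}
\begin{proof}
Let $\mathfrak s$ be defined by an irreducible representation $\tau$ of $\ol T$. The central subgroup $T_1$ acts on $\tau$ by a character $\chi_1\in X\otimes A$, where $A$ is the $p$-primary group of smooth characters of $1+\mathfrak p$. Let $W'$ be the stabilizer of $\chi_1$ in $W$. Averaging over $W'$ shows that $\chi_1$ comes from $X^{W'}\otimes A$. So $W'$ is the pointwise stabilizer of $X^{W'}$, and is therefore parabolic. After conjugation, $W'=W_L$ with $L$ standard. Then $X^{W'}$ is the character group of $L$, so $\chi_1$ extends to a character $\phi$ of $L$. Let $\mathfrak s_L$ be the block of $\ol L$ defined by $\tau$, and put $\mathfrak s_0=\phi^{-1}\otimes\mathfrak s_L$.

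We claim that for irreducible $\pi\in\mathfrak s$, the set of $T_1$-weights of $\pi_U$ is $W$-stable. By transitivity of Jacquet modules, it suffices to treat semisimple rank one. There, a failure gives a reducible $\Ind\,\tau'$ whose two constituents have Jacquet modules $\tau'$ and ${}^w\tau'$ with different $T_1$-weights. Twist so that the central character is unitary. If $\tau'$ is unitary, then $\Ind\,\tau'$ is semisimple with only scalar endomorphisms, a contradiction. Otherwise one constituent is square integrable modulo the centre, hence isomorphic to its Hermitian dual. But taking the Hermitian dual applies $w$ to the $T_1$-weights of the Jacquet module, again a contradiction.

Let $\mathbf r(\pi)$ be the $\mathfrak s_L$-component of $\pi_N$. This functor is exact and left adjoint to induction $\mathbf i:\mathfrak s_L\to\mathfrak s$. Since $W'=W_L$, the geometric lemma shows that the counit $\mathbf{ri}\to\mathrm{id}$ is an isomorphism. By the claim, $\mathbf r$ kills no nonzero object. The unit becomes an isomorphism after applying $\mathbf r$, so it is an isomorphism. Thus $\mathbf i$ is an equivalence.

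By Jacquet's lemma, the irreducibles in $\mathfrak s$ and $\mathfrak s_L$ have bounded depth. For large $r$, Theorem \ref{T:depth} and Lemma \ref{L:her} then give $\Hom(\V,\mathbf i\pi)\simeq\Hom(\V_L,\pi)$, naturally in $\pi\in\mathfrak s_L$, where $\V_L$ is the Gelfand--Graev representation of $\ol L$. Conclude by Yoneda's lemma and $\phi\otimes\V_L\simeq\V_L$.
\end{proof}

\section{Explicit Whittaker dimensions}\label{S:dim}

\subsection{$\OO$-Whittaker spaces}
Let $\pi$ have finite length and lie in the Iwahori block. Theorem \ref{T:main}(iii) gives $\Wh(\pi)=\bigoplus_\OO\Wh(\pi)_\OO$, where $\Wh(\pi)_\OO$ is dual to $\Hom(\V_y,\pi)$. Up to replacing $\psi$ by $\psi^{-1}$, this is \cite[Definition 8.5]{GGK}. Each $\Wh(-)_\OO$ is an exact functor.

\begin{lm}\label{L:orb}
Let $P=LN\supset B$, and let $\pi$ lie in the Iwahori block of $\ol L$. For $r=0$, the isomorphism of Lemma \ref{L:her} identifies $\Wh(\Ind_{\ol P}^{\ol G}\pi)_\OO$ with $\bigoplus_{\OO'}\Wh(\pi)_{\OO'}$, where $\OO'$ runs over the $W_L$-orbits in $\OO$.
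\end{lm}
\begin{proof}
Let $v\in\pi^{(L\cap J_0,\psi_0)}$ be a nonzero vector in the summand indexed by $z+\lambda$. Under $\ol L\cap\ol K$ it generates a constituent of the finite principal series induced from ${}^{\s_\lambda}\sigma$. So the eigenvector $f_v$ with $f_v(1)=v$ generates under $\ol K$ a subrepresentation of the principal series of $\mathsf G_z$ induced from the same character. This subrepresentation is also a quotient of $\Gamma$, so it is $\tau(z+\lambda)$.
\end{proof}

Let $\chi$ be an unramified genuine character of $Z(\ol T)$, let $i(\chi)$ be the irreducible representation of $\ol T$ with this central character, and let $I(\chi)=\Ind_{\ol B}^{\ol G}i(\chi)$. If $v_0\in i(\chi)$ is the spherical vector, the vectors $\s_\lambda v_0$ with $\lambda\in Y/Y_{Q,n}$ form a basis. Let $\{l_\lambda\}$ be the dual basis, and consider the Jacquet integrals
$$\Lambda_\lambda(f)=l_\lambda\Big(\int_{U^-}f(u)\psi(u)^{-1}du\Big).$$

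\begin{thm}\label{T:iden}
The space $\Wh(I(\chi))_\OO$ is spanned by the $\Lambda_\lambda$ with $z+\lambda\in\OO$. Hence \cite[Conjecture 8.7]{GGK} holds.
\end{thm}
\begin{proof}
Apply Lemma \ref{L:orb} with $L=T$. The group $\ol T_0$ acts on $\s_\lambda v_0$ by ${}^{\s_\lambda}\sigma$. Since $f_v$ is supported on $\ol BJ_0$, we have $\Lambda_\lambda(f_v)=\mathrm{vol}(V_0)\,l_\lambda(v)$. This proves the first assertion. The equivariance required in the conjecture follows, because both maps there are restrictions of the transpose of the same intertwining operator.
\end{proof}

So our spaces agree with the ones defined through scattering matrices in \cite{Ga1,Ga2}.

\subsection{Regular unramified $I(\chi)$}
Let $\chi$ be regular, and assume that $\Phi(\chi)=\{\alpha:\chi(\ol h_\alpha(\varpi^{n_\alpha}))=q^{-1}\}$ is contained in $\Delta$. We recall two facts from \cite{Ga1} and \cite[\S8.5]{GGK}. First, the constituents $\pi_S$ of $I(\chi)$ are indexed by the subsets $S\subset\Phi(\chi)$, and in the Grothendieck group
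$$\pi_S=\sum_{S\subset S'\subset\Phi(\chi)}(-1)^{|S'\smallsetminus S|}\,\Ind_{\ol P_{S'}}^{\ol G}\Theta_{S'},$$
where $\Theta_{S'}$ is a theta representation of the Levi subgroup $\ol L_{S'}$. Second, the Iwahori module of $\Theta_{S'}$ is a character $\vartheta_{S'}$ that equals $q$ on all simple affine reflections. The sum of Kazhdan--Lusztig cell representations attached to $S$ is
$$\varrho_S=\sum_{S\subset S'\subset\Phi(\chi)}(-1)^{|S'\smallsetminus S|}\,\Ind_{W(S')}^W\sgn .$$
Let $N_{S'}(\OO)$ be the number of $W(S')$-orbits in $\OO$ whose character $\mu_y$, formed in $\ol L_{S'}$, is the restriction of $\vartheta_{S'}$.

\begin{thm}\label{T:reg}
For every $\psi$ and every orbit $\OO$,
$$\dim\Wh(\pi_S)_\OO=\sum_{S\subset S'\subset\Phi(\chi)}(-1)^{|S'\smallsetminus S|}N_{S'}(\OO).$$
If $\OO$ is persistent, this equals $\ang{\varrho_S}{\C[\OO]}_W$.
\end{thm}
\begin{proof}
The first formula follows from exactness, Lemma \ref{L:orb}, and Theorem \ref{T:main}(iii) for the Levi subgroups.

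Let $\OO$ be persistent, let $y$ represent a point of it, and put $L=L_{S'}$. The stabilizer $\tilde W_y$ is generated by reflections in relevant walls. The stabilizer of $y$ in $Y_{Q,n}\rtimes W_L$ is the subgroup of $\tilde W_y$ that fixes $y+Y_L\otimes\R$ pointwise. By Steinberg's theorem it is again generated by such reflections. Since $-1\ne q$, the $W_L$-orbit $\OO'$ of $y$ is counted in $N_{S'}(\OO)$ exactly when this subgroup is trivial. That happens exactly when $\ang\sgn{\C[\OO']}_{W_L}=1$, and otherwise this pairing is $0$. Hence $N_{S'}(\OO)=\ang\sgn{\C[\OO]}_{W_L}$. Now apply Frobenius reciprocity.
\end{proof}

For $z=-\rho$ this is \cite[Conjecture 1.1]{Ga1}. For $z=0$ and splitting $\OO$ it is \cite[Theorem 1.4]{GGK}.

\section{Unitary unramified genuine principal series}\label{S:uni}

\subsection{Deformation of intertwining operators}
For real $v\ge1$, let $\HH(v)$ be the affine Hecke algebra of $\tilde W$ with relations $(T_s+1)(T_s-v)=0$. Let $\mathcal A=\bigoplus_{\nu\in Y_{Q,n}}\C\Theta_\nu$ be its Bernstein subalgebra. Rescale the $T_\omega$, $\omega\in\Omega$, so that they act trivially on a fixed theta representation. This identifies $\HH_I$ with $\HH(q)$.

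For unitary $\chi$, the module $I(\chi)^I$ is then $M_q(t)$, where $M_v(t)=\HH(v)\otimes_{\mathcal A}t$ and $t$ is a character of $Y_{Q,n}$ with $|t(\beta)|=1$ for all modified coroots $\beta$ \cite[\S15]{GG}. The $R$-group is
$$R=\{w\in W:wt=t,\text{ and }w\beta>0\text{ whenever }\beta>0\text{ and }t(\beta)=1\}.$$
It is abelian, and $I(\chi)=\bigoplus_{\xi\in\hat R}\pi_\xi$ with $\pi_{\mathbf 1}$ spherical \cite{Ga2}.

For a simple reflection $s\in W$ with modified coroot $\beta$, put
$$\iota_s=(T_s+1)\frac{\Theta_\beta-1}{v\Theta_\beta-1}-1 .$$
By \cite[\S5]{Lu}, these elements extend to a homomorphism $w\mapsto\iota_w$ from $W$ to the units of the localized algebra, with $\iota_w\Theta_\nu=\Theta_{w\nu}\iota_w$. Written on the right, the denominator of $\iota_w$ is the product of the $v\Theta_\beta-1$ over the $\beta>0$ with $w\beta<0$. For $w\in R$ it is nonzero at $t$ for every $v\ge1$.

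So $A_w(h\otimes1)=h\iota_w\otimes1$ defines an action of $R$ on $M_v(t)$. This action commutes with $\HH(v)$ and is continuous in $v$. At $v=1$ we have $\iota_w=w$, so $R$ fixes the spherical line. By continuity it does so for all $v$. Thus the $A_w$ are the normalized intertwining operators, and we label the constituents so that $A_w=\xi(w)$ on $\pi_\xi$. Other conventions may replace $\xi$ by $\xi^{-1}$.

For $y\in\ol D$, define a character $\bar\mu_y$ of $\tilde W_y$ to be $\sgn$ on the reflection part and $\omega\mapsto\mu_y(T_\omega)$ on $\Omega_y$. Define $\bar\mu_y$ for all $y\in z+Y$ by conjugation. If $wy-y\in Y_{Q,n}$, let $w_y\in\tilde W_y$ be the element with linear part $w$.

\subsection{Whittaker dimension of $\pi_\xi$}

\begin{thm}\label{T:uni}
For every $\psi$, every orbit $\OO$ and every $\xi\in\hat R$,
$$\dim\Wh(\pi_\xi)_\OO=\frac1{|R|}\sum_{w\in R}\xi(w)^{-1}\sum_{y\in\OO^w}\bar\mu_y(w_y)\,t(wy-y),$$
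where $y$ runs over lifts to $z+Y$ of the points of $\OO$ fixed by $w$. If $\OO$ is persistent, then $\bar\mu_y(w_y)=\sgn(w)$.
\end{thm}
\begin{proof}
Let $y_0\in\ol D$ represent $\OO$. Let $p(v)\in\HH(v)$ be the idempotent proportional to $\sum_{u\in\tilde W_{y_0}}v^{-\ell(u)}\bar\mu_{y_0}(u)^{-1}T_u$. By Theorem \ref{T:main}, the required dimension is the multiplicity of $\xi$ in $p(q)M_q(t)$. The multiplicity of $\xi$ in $p(v)M_v(t)$ is the trace of a projector depending continuously on $v$. So we may compute it at $v=1$.

Put $p=p(1)$. The space $p\,\C[\tilde W]\otimes_{\mathcal A}t$ has basis $pu\otimes1$, with $u\in\tilde W_{y_0}\backslash\tilde W/Y_{Q,n}$. The map $u\mapsto y=u^{-1}y_0$ indexes this basis by $\OO$. The operator $A_w$ sends the line of $y$ to the line of $w^{-1}y$. Suppose $\nu=wy-y\in Y_{Q,n}$. Then $w$ is the product of $w_y$ with the translation by $w^{-1}\nu$, so
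$$puw\otimes1=\bar\mu_{y_0}(uw_yu^{-1})\,t(w^{-1}\nu)\,pu\otimes1=\bar\mu_y(w_y)\,t(\nu)\,pu\otimes1 .$$
Hence the inner sum in the theorem is the trace of $A_w$. The last assertion follows from Theorem \ref{T:Iw}.
\end{proof}

A cover of a semisimple simply connected group is \emph{saturated} if $Y_{Q,n}=Y_{Q,n}^{sc}$. It is \emph{very saturated} if moreover this lattice equals $mY$ for some integer $m$.

\begin{cor}\label{C:uni}
Let $\ol G$ be a very saturated cover of a semisimple simply connected group. For every orbit $\OO$ and every $\xi\in\hat R$,
$$\dim\Wh(\pi_\xi)_\OO=\begin{cases}\ang\xi{\C[\OO]}_R&\text{if }z=-\rho,\\ \ang{\xi\otimes\sgn}{\C[\OO]}_R&\text{if }z=0.\end{cases}$$
\end{cor}
\begin{proof}
All orbits are persistent, since $\Omega=1$. Let $P$ be the coweight lattice. Then $Y_{Q,n}=Y\cap mP$, so $m$ is prime to $|P/Y|$. The group $R$ is the component group of a centralizer in the adjoint dual group, so its order divides $|P/Y|$. Hence $m$ is prime to $|R|$.

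Let $w\in R$ fix $y$ modulo $mY$, and put $c=t(wy-y)$. As $wt=t$ and $m(y-z)\in Y_{Q,n}$, we have
$$c^{|R|}=1,\qquad c^m=t(w(mz)-mz).$$
These two equations determine $c$. For $z=0$ they give $c=1$.

For $z=-\rho$, consider the nonzero product $\prod(1-t(\beta)^{-1})$ over the positive modified coroots with $t(\beta)\neq1$. Replacing each $\beta$ by $w\beta$ does not change it, because $wt=t$. On the other hand, this replacement changes the signs of exactly those $\beta>0$ with $w^{-1}\beta<0$. Comparing the two products gives $\prod(-t(\beta))=1$ over these $\beta$, whose sum is $m\rho-w(m\rho)$. Hence $c^m=\sgn(w)$. If $\sgn(w)=-1$, then $|R|$ is even and $m$ is odd. So $c=\sgn(w)$ in all cases. Now apply Theorem \ref{T:uni}.
\end{proof}

These two formulas are unchanged by $\xi\mapsto\xi^{-1}$. The first is Gao's conjecture for very saturated covers. Earlier cases include covers of symplectic groups \cite{Ga2} and the elementary abelian $2$-groups $R$ recalled in \cite[\S9.3]{GGK}. The second is \cite[Theorem 1.5]{GGK} without the S-property hypothesis; the proof above shows that the character $\zeta_{\tilde\rho}$ appearing there is $\sgn$.

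The word ``very'' cannot be dropped, although \cite[Conjecture 1.1]{Ga2} was first stated for all saturated covers.

\begin{eg}
Take the double cover of $\mathrm{Spin}_7$ with $Q=1$ on short coroots. Then $Y=\{y\in\Z^3:y_1+y_2+y_3\in2\Z\}$ contains $\rho$, and $Y_{Q,2}=Y_{Q,2}^{sc}=2\Z^3$. Let $t(2e_3)=-1$, with $t(2e_1)$ and $t(2e_2)$ in general position on the unit circle. Then $R$ is generated by the sign change $w$ of the third coordinate. It fixes all four points of $\X$, so the permutation representation would predict Whittaker dimensions $4$ and $0$. But $t(wy-y)=(-1)^{y_3}$ takes each sign twice. By Theorem \ref{T:uni}, both constituents have Whittaker dimension $2$.
\end{eg}

\end{document}
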